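# Full linear mode stability and absorption cross sections of string corrected black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the dilatonic $\mathcal R^2$ string corrected black hole in $d\ge5$ dimensions has no growing modes of tensor, vector or scalar type, dilaton included, once its radius exceeds a multiple of the string length that is independent of the multipole. We also compute its zero frequency absorption cross section for the dilaton, and the $\alpha'$ correction to its low frequency absorption of gravitational waves of every polarization and multipole.

---

Our subject is the response of a static dilatonic black hole in $d=n+2\ge5$ dimensions to arbitrary linear perturbations of the metric and the dilaton. All other fields are set to zero. The background metric is
$$ds^2=-N(l)^2dt^2+dl^2+r(l)^2d\Omega_n^2,\tag{1}$$
with horizon at $l=0$, $r=R_H$. A prime denotes $\partial_l$, a dot denotes $\partial_t$, and $f=r'^2$. We set $R_H=1$ except in final formulas, and write $x=r^{1-n}$, $\psi=(1-f)/r^2$ and $\gamma=\ell(\ell+n-1)$.

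The action is proportional to
$$\int\sqrt{-g}\left[\mathcal R-\tfrac12(\nabla\phi)^2+h(\phi)\,\mathcal G+\tilde h(\phi)(\nabla\phi)^4\right]d^dx,\tag{2}$$
where $\mathcal G$ is the Gauss–Bonnet invariant and $h,\tilde h$ are $\lambda$ times fixed analytic functions. String theory corresponds to $h=\frac\lambda2e^{-\sqrt{2/n}\,\phi}$ and $\tilde h=\frac34h$, with $\lambda=\alpha'/2$ (bosonic) or $\alpha'/4$ (heterotic). To order $\lambda$, this differs from the Riemann-squared action of [1–3] by a field redefinition, which changes the black hole and its linear perturbations only at order $\lambda^2$. The field equations of (2) are of second order, and we treat them exactly.

Moura and Schiappa [1,2] showed that the Callan–Myers–Perry solution [3] is stable under tensor perturbations; see also [4]. Without a dilaton, master equations are known for all three types [5,6]. Small Gauss–Bonnet black holes can be unstable at large $\ell$, so an argument at fixed $\ell$ is not enough. With a dilaton, all sectors have been studied in $d=4$ [7,8], but we know of no treatment of the vector and scalar types in $d\ge5$.

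By a *growing mode* we mean a perturbation proportional to $e^{i\omega t}$, with $\operatorname{Im}\omega<0$, which is smooth on the future horizon and decays with its derivatives faster than any power of $r$. We shall prove the following.

*For every $d\ge5$ there is $\lambda_d>0$, independent of $\ell$, such that for $|\lambda|<\lambda_dR_H^2$ every growing mode of the black hole of (2) is pure gauge.*

**The background.** With $q=(r,\phi)$ and $n_3=n(n-1)(n-2)$, the static Lagrangian is $NF_1(q,q')+N'F_2(q,q')$, where
$$\begin{aligned}
F_1&=n(n-1)r^{n-2}(1+r'^2)+(n-3)n_3hr^n\psi^2+4n_3(hr^{n-3})'(r'-\tfrac13r'^3)-\tfrac12r^n\phi'^2+\tilde hr^n\phi'^4,\\
F_2&=2nr^{n-1}r'+4n_3hr^{n-3}(r'-\tfrac13r'^3)+4n(n-1)r^n\psi h'.
\end{aligned}$$
Up to terms cubic in $q'$ we have $F_2=2S'$, where $S=r^n+2n(n-1)hr^{n-2}$. The horizon value of $S$ is proportional to the Wald entropy. Define
$$E=F_{2,q'}=(nr\theta,\,B),\qquad J=F_{1,q'}-F_{2,q}=(0,\,J_\phi),\qquad A=E\cdot q'.$$
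Explicitly,
$$\begin{gathered}
\theta=2r^{n-2}Z,\qquad Z=1+2(n-1)(n-2)h\psi-4(n-1)r'h'/r,\\
B=4n(n-1)r^n\psi h_\phi,\qquad J_\phi=-r^n\phi'\left[1-4\tilde h\phi'^2+4n(n-1)\psi h_{\phi\phi}\right].
\end{gathered}$$
Varying $N$, the radial length element and $q$ gives
$$F_1=F_2',\qquad NF_1=(NF_{1,q'}+N'E)\cdot q',\qquad (NF_{1,q'}+N'E)'=NF_{1,q}+N'F_{2,q}.\tag{3}$$

Solutions of this kind are known perturbatively [3] and numerically [9]. We need an exact solution for which
$$\frac{1-f}{x},\qquad\frac f{1-x},\qquad\frac{N/r'-1}{x},\qquad\frac{\phi-\phi_\infty}{x}\tag{4}$$
are analytic in $(1/r,\lambda,\phi_\infty)$, for $0\le1/r\le1$ and small $\lambda$, and equal $1,1,0,0$ at $\lambda=0$. It is constructed as follows.

The second equation in (3) determines $r'N'/N$ in terms of $(r,f,\phi,\partial_r\phi)$. The others are algebraic in $r'',\phi'',N''/N$ and nondegenerate at $\lambda=0$. Solving them gives analytic expressions for $\partial_rf$ and $f\partial_r^2\phi$. Conversely, a solution of this system satisfies the first two equations in (3). The error in the third is then $E$ times the error in $N''$. The Bianchi identity makes it orthogonal to $q'$, so it vanishes because $A\ne0$.

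Near the horizon the system for $X=(f/(r-1),\phi,\partial_r\phi)$ reads $(r-1)\partial_rX=\mathbf F(r,X)$. The condition $\mathbf F(1,X)=0$ fixes $X(1)$ in terms of $\phi_H$. At $\lambda=0$ the eigenvalues of $\partial\mathbf F/\partial X$ there are $-1,0,-1$. None is a positive integer, so the Briot–Bouquet theorem gives a solution analytic in $r$ and in the parameters.

Near infinity, the terms containing $h$ or $\tilde h$ are at least quadratic in the deviation from flat space. Hence $(1-f)/x$, $r\partial_r\phi/x$ and $\phi$ obey a regular system in the variable $1/r$. Analytic dependence on parameters extends the solution to $1/r=0$, and $\phi_H$ can be traded for $\phi_\infty$. Finally, (3) implies
$$(E\cdot\partial_rq)\,\partial_r\ln(N/r')=B\,\partial_r^2\phi-J_\phi\phi'/f,$$
which gives the claim about $N$. We take $\phi_\infty=0$.

We call a coefficient *even* if it is the power of $r$ required by its dimension times a smooth function of $(1/r,\lambda)$, for $0\le 1/r\le1$. For $\ell\ge2$ we also allow smooth dependence on $1/\gamma\in[0,1/(2n+2)]$. An *odd* coefficient is $r'$ times an even one. These classes have the following properties:

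- $\partial_l$ exchanges even and odd coefficients.
- $N$ is odd, and an odd coefficient divided by $N$ is even.
- An even coefficient that vanishes at the horizon is $N$ times an odd one.
- For even $g$, $g''=N'g'/N$ at the horizon.
- By compactness, a dimensionless coefficient differs from its value at $\lambda=0$ by $O(\lambda)$, uniformly in $r$ and $\ell$.

**Tensor and vector perturbations.** Let $i,j,k$ be distinct directions on the sphere. The sectional curvatures of (1) are
$$\kappa_{ij}=\psi,\qquad\kappa_{li}=-r''/r,\qquad\kappa_{ti}=-N'r'/(Nr),\qquad\kappa_{tl}=-N''/N.$$
The Hessian of $h$ has eigenvalues $\mathsf h_t=N'h'/N$, $\mathsf h_l=h''$ and $\mathsf h_i=r'h'/r$. The curvature enters the metric field equation through
$$G^\mu_\nu-\tfrac h8\,\delta^{\mu\mu_1\dots\mu_4}_{\nu\nu_1\dots\nu_4}\mathcal R^{\nu_1\nu_2}_{\mu_1\mu_2}\mathcal R^{\nu_3\nu_4}_{\mu_3\mu_4}+\delta^{\mu\mu_1\mu_2\mu_3}_{\nu\nu_1\nu_2\nu_3}\mathcal R^{\nu_1\nu_2}_{\mu_1\mu_2}\nabla_{\mu_3}\nabla^{\nu_3}h .$$
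Its variation therefore appears as $-\frac14\sum Z_{\mu\mu_1\mu_2}\delta^{\mu\mu_1\mu_2}_{\nu\nu_1\nu_2}\delta\mathcal R^{\nu_1\nu_2}_{\mu_1\mu_2}$, while $\delta\mathcal G=8\sum_{\mu<\nu}Y_{\mu\nu}\delta\mathcal R^{\mu\nu}_{\mu\nu}$. Here
$$Z_{\mu\nu\rho}=1+4h\sum\kappa_{\alpha\beta}-4\sum\mathsf h_\alpha,\qquad Y_{\mu\nu}=\sum\kappa_{\alpha\beta},$$
and these sums run over the unordered pairs, or single directions, absent from the left hand side. Thus $Z_{tli}=Z$. We abbreviate $Z_{tij},Z_{lij},Z_{ijk}$ as $Z_t,Z_l,Z_\Omega$, and $Y_{ti},Y_{li},Y_{ij}$ as $Y_t,Y_l,Y_\Omega$. At the horizon $Z_t=Z_l$ and $Y_t=Y_l$.

This fixes the second derivative terms. For $\delta g_{\alpha\alpha}=2a_\alpha g_{\alpha\alpha}$, the part of the Lagrangian quadratic in derivatives along a direction $\mu$ is $\sqrt{-g}\,g^{\mu\mu}$ times
$$\sum_{\alpha<\beta}Z_{\mu\alpha\beta}\left[2\,\partial a_\alpha\partial a_\beta-\tfrac12g^{\alpha\alpha}g^{\beta\beta}(\partial\delta g_{\alpha\beta})^2\right]+8\,\partial\delta h\sum_\alpha Y_{\mu\alpha}\partial a_\alpha-\tfrac12X_\mu(\partial\delta\phi)^2,\tag{5}$$
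with $\alpha,\beta\neq\mu$, $X_l=1-12\tilde h\phi'^2$ and $X_t=X_i=1-4\tilde h\phi'^2$.

For a tensor perturbation $\delta g^i_j=\Phi\,\mathbb T^i_j$, the linearized operator is self-adjoint. It is therefore determined by its second derivative terms and its action on constants. A constant $\Phi$ changes only the intrinsic curvature of the spheres, whose Einstein tensor varies by $\gamma\Phi\mathbb T^i_j/(2r^2)$. Hence
$$\frac{r^nZ_t}{N}\ddot\Phi-(Nr^nZ_l\Phi')'+\gamma Nr^{n-2}Z_\Omega\Phi=0.\tag{6}$$

For a vector perturbation we use the gauge in which only $\delta g_{ti}=r^2\mathcal A_t\mathbb V_i$ and $\delta g_{li}=r^2\mathcal A_l\mathbb V_i$ are nonzero. The Lagrangian is affine in $\gamma$, with slope given by (5). At $\ell=1$, where $\gamma=n$, $\mathbb V$ is a Killing vector and gauge invariance forces the Maxwell form. Thus
$$2\mathcal L=\frac{r^{n+2}Z}{N}(\dot{\mathcal A}_l-\mathcal A_t')^2+(\gamma-n)r^n\left(\frac{Z_t}N\mathcal A_t^2-NZ_l\mathcal A_l^2\right).$$
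Put $\Phi=r^{n+2}Z(\dot{\mathcal A}_l-\mathcal A_t')/N$. For $\ell=1$ it is constant, so a growing mode is pure gauge. For $\ell\ge2$ the field equations express $\mathcal A$ through derivatives of $\Phi$, and give
$$\frac{\ddot\Phi}{Nr^nZ_l}-\left(\frac{N\Phi'}{r^nZ_t}\right)'+\frac{(\gamma-n)N}{r^{n+2}Z}\Phi=0.\tag{7}$$
All the $Z$'s equal $1+O(\lambda)$ uniformly, so (6) and (7) have positive kinetic and potential energies for every $\ell\ge2$.

**Scalar perturbations.** In the Regge–Wheeler gauge, omitting the harmonic $\mathbb S$, we write
$$\delta g_{tt}=-2N^2a,\qquad\delta g_{tl}=Nv,\qquad\delta g_{ll}=2b,\qquad\delta q=(rc,\delta\phi),$$
and set $p=\delta q'-bq'$. Let $\simeq$ denote equality up to total derivatives. These can be dropped because we only use variations of compact support outside the horizon.

Since the field equations are of second order, the Lagrangian is the spherically symmetric one, $\mathcal L_0$, plus the angular terms of (5):
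$$\mathcal L=\mathcal L_0+\gamma N\left[\theta(ab+\tfrac14v^2)+a\,\alpha_t\!\cdot\delta q+b\,\alpha_l\!\cdot\delta q-m_\Omega(\delta q)\right].$$
Here and below, for $j=t,l$,
$$\begin{aligned}
\alpha_j\cdot\delta q&=r^{n-2}\left[2(n-1)Z_jc+8Y_j\delta h\right],\\
m_j(\delta q)&=r^n\left[\tfrac12X_j\delta\phi^2-n(n-1)Z_jc^2-8nY_j\,c\,\delta h\right],\\
m_\Omega(\delta q)&=r^{n-2}\left[\tfrac12X_t\delta\phi^2-(n-1)(n-2)Z_\Omega c^2-8(n-1)Y_\Omega\,c\,\delta h\right].
\end{aligned}$$
Differentiating $r^{n-1}Z$ gives the identity
$$\alpha_t\cdot q'=(r\theta)'/r.\tag{8}$$

The spherically symmetric part is
$$\mathcal L_0\simeq a\chi'+\frac{v\dot\chi+m_t(\delta\dot q)-\dot b\,E\cdot\delta\dot q}{N}+\mathcal W_0,\tag{9}$$
where
$$\begin{aligned}
\chi&=(N'E+NJ)\cdot\delta q-NE\cdot p,\\
\mathcal W_0&=\tfrac12\,\mathrm{Hess}_{(q,q')}(NF_1+N'F_2)[\delta q,p]+b\,(NF_{1,q}\cdot\delta q-N'E\cdot p).
\end{aligned}$$
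The terms $a\chi'+\mathcal W_0$ come from expanding the static Lagrangian, since (3) gives $N\delta(F_1-F_2')=\chi'$. At $v=0$ the time derivative terms follow from (5) and time reversal. The dependence on $v$ is then fixed by invariance under $t\to t+\vartheta$, for which $\delta a=\dot\vartheta$ and $\delta v=-N\vartheta'$.

We solve the constraint imposed by $a$ with a variable $\mu$ analogous to the one used in four dimensions in [7]. Define
$$\begin{gathered}
\xi=\delta r/r',\qquad\varphi=\delta\phi-\phi'\xi,\qquad U=b-\xi',\qquad\mu=\chi+\gamma N\theta\xi,\\
e=N'/N-r'/r,\qquad D=\partial_l-e,\qquad\Lambda=\gamma\theta+eA,\\
\eta=8r^{n-2}Y_th_\phi,\qquad C=J_\phi+Br'/r,\qquad\Sigma=BD\varphi-C\varphi.
\end{gathered}$$
By (3), $\chi=N(AU-\Sigma)$. By (8), the constraint $\chi'+\gamma N(\theta b+\alpha_t\cdot\delta q)=0$ takes the two forms
$$\mu'+\gamma N(\theta U-\theta e\xi+\eta\varphi)=D\mu+N(\Lambda U-e\Sigma+\gamma\eta\varphi)=0.\tag{10}$$

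Take $\ell\ge2$ first. At $\lambda=0$ we have $\Lambda=2r^{n-2}H$, with
$$H=\gamma-n+\tfrac12n(n+1)x\ \ge\ \gamma/2 .$$
So $\gamma/\Lambda$ is even for small $\lambda$. With $\Upsilon=(\mu'+\gamma N\eta\varphi)/(\gamma\theta)$, the solution of (10) is
$$N\xi=\frac{\mu+A\Upsilon+N\Sigma}{\Lambda},\qquad
\delta q=(0,\varphi)+q'\xi,\qquad
p=(0,\varphi')+\Big(\frac{rq'}N\Big)'\frac{N\xi}r+\frac{q'}N\Upsilon.\tag{11}$$
We choose the master function $\Phi=(\mu/(\gamma r^{n-1}),\,\varphi)$. Then
$$\delta q=(\text{even})\,\Phi+\gamma^{-1}(\text{odd})\,\Phi',\qquad p=(\text{even})\,\Phi'+(\text{odd})\,\Phi.\tag{12}$$
The field $v$ is auxiliary, with $v=-2\dot\chi/(\gamma\theta N^2)$. Varying $U$ at fixed $\mu,\varphi$ determines $N\Lambda a$. Thus $\Phi$ determines the whole perturbation.

We claim that the reduced Lagrangian has the form
$$\mathcal L\simeq\frac{r^n}N\dot\Phi^T\mathsf K\dot\Phi-Nr^n\left[\Phi'^T\mathsf G\Phi'+\frac1r\Phi^T\mathsf Q\Phi'+\frac{1+\gamma}{r^2}\Phi^T\mathsf M\Phi\right],\tag{13}$$
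with $\mathsf K,\mathsf G,\mathsf M$ even and symmetric, and $\mathsf Q$ odd. This is the central step. It says that the string corrections are no more singular at the horizon, at infinity or at large $\ell$ than the Einstein terms.

Consider the kinetic part. The terms of (9) with time derivatives are separately invariant under radial reparametrizations. They therefore equal
$$\left[(v-\dot\xi/N)\dot\chi+\tfrac12r^nX_t\dot\varphi^2-B\dot U\dot\varphi\right]/N$$
up to a total derivative. Eliminating $v$ replaces the first term by $-\dot\chi\dot\mu/(\gamma\theta N^3)$. Using (10), we obtain
$$\begin{aligned}
&\frac1{N^2\Lambda}\left[\frac{A\,\dot\mu D\dot\mu}{\gamma\theta N}+B(\dot\mu D\dot\varphi+\dot\varphi D\dot\mu)-NeB^2\dot\varphi D\dot\varphi\right]\\
&\qquad+\frac1N\left[\frac{A\eta/\theta-C}{N\Lambda}\,\dot\mu\dot\varphi+\Big(\frac{r^nX_t}2+\frac{B(\gamma\eta+eC)}\Lambda\Big)\dot\varphi^2\right].
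\end{aligned}\tag{14}$$
For any symmetric matrix $\mathsf S$,
$$N^{-2}y^T\mathsf SDy\simeq-\frac{r^2}{2N^2}\,y^T(\mathsf S/r^2)'\,y.$$
The derivative of an even coefficient supplies a factor $N$, so (14) has the form required in (13).

The remaining part is $\mathcal W=\mathcal W_0+\gamma N(b\,\alpha_l\cdot\delta q-m_\Omega)$. Call an expression *admissible* if, up to a total derivative, it has the form
$$N\left[(\text{even})\,p\,p+(\text{odd})\,p\,\delta q+\gamma\,(\text{even})\,\delta q\,\delta q\right].$$
By (12), it suffices to show that $\mathcal W$ is admissible. Since $F_1$ contains only even powers of $q'$ and $F_2$ only odd ones, the Hessian is admissible except for $2N'S_{qq}(\delta q,p)$. Integration by parts turns this into $-2N'b\,(S_q)'\cdot\delta q$ plus an admissible term. With $w=E\cdot p$, we are left with
$$b\,(N\beta_l\cdot\delta q-N'w),\qquad\beta_l=F_{1,q}-2\frac{N'}N(S_q)'+\gamma\alpha_l.\tag{15}$$
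Expanding $\delta(F_1-F_2')$ directly, the constraint also reads
$$\Lambda_0b=w'-J\cdot p-\beta_t\cdot\delta q,\qquad\Lambda_0=\gamma\theta+E\cdot q'',\qquad\beta_t=F_{1,q}-(F_{2,q})'+\gamma\alpha_t.\tag{16}$$
At $\lambda=0$, $\Lambda_0=r^{n-2}[2\gamma+n(n-1)x]$, so $\gamma/\Lambda_0$ is even. Moreover $\beta_t=\beta_l$ at the horizon. Indeed, there $\alpha_t=\alpha_l$ and $(F_{2,q})'=2(S_q)''=2N'(S_q)'/N$.

Now insert (16) in (15). The terms containing $J$, $\beta_t\beta_l$ or $ww'$ are admissible. The rest is
$$\frac{(Nw'\beta_l+N'w\beta_t)\cdot\delta q}{\Lambda_0}\simeq N'w\,\frac{\beta_t-\beta_l}{\Lambda_0}\cdot\delta q-Nw\Big(\frac{\beta_l}{\Lambda_0}\Big)'\!\cdot\delta q-Nw\,\frac{\beta_l}{\Lambda_0}\cdot(p+bq').$$
The first term on the right is admissible because $\beta_t-\beta_l$ vanishes at the horizon. The only term not yet admissible is $N(\text{odd})\,wb$. It becomes so after a second use of (16) and an integration by parts of $ww'$. This proves (13) for $\ell\ge2$.

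For $\ell=1$ there is a residual gauge transformation, generated by $r^2\mathbb S\nabla\zeta-\zeta\hat\nabla\mathbb S$, where $\zeta=\zeta(t,l)$ and $\hat\nabla$ is the gradient on the unit sphere. It is a two-dimensional diffeomorphism plus a shift $r\zeta$ of the radius, so that $\delta r=r\zeta+r^2r'\zeta'$. It changes $\mu$ by
$$nr\theta\left[rN'+(1-f)N/r'\right]\zeta .$$
By (4), this coefficient is $n(n+1)+O(\lambda)$ uniformly, so we may set $\mu=0$. Now
$$\Lambda=n\theta\,(1-f+rr'N'/N)+eB\phi'=r^{n-2}x\,[n(n+1)+O(\lambda)].$$
When $\mu=0$, $\Lambda$ enters (11) and (14) only through $B/\Lambda$, $C/\Lambda$ and $\eta/\Lambda$. Each numerator contains a factor $x$, by (4). The preceding argument therefore gives (13) with $\Phi=\varphi$.

For $\ell=0$, the equation for $v$ gives $\dot\chi=0$, so $\chi=0$ for any nonzero frequency. Then $a$ and $v$ drop out of (9). In the gauge $E\cdot\delta q=0$ we have
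$$\delta q=\varphi\,e_*,\qquad e_*=(0,1)-Bq'/A,\qquad b=-(J+E')\cdot\delta q/A,$$
all with even coefficients. Integrating $\varphi\varphi'$ by parts gives (13) with $\Phi=\varphi$ and
$$r^n\mathsf K=m_t(e_*),\qquad r^n\mathsf G=m_l(e_*).\tag{17}$$
If $\varphi=0$, we can gauge away $v$. The equation for $b$ then gives $a'=0$, so the perturbation is pure gauge.

**Stability.** Let $\mathcal E(u)$ be the potential energy in (13), extended to complex $u$ as a Hermitian form. We show that there is $c_0>0$, independent of $\ell$, such that for small $\lambda$
$$\mathsf K\ge c_0,\qquad\mathcal E(u)\ge c_0\|u\|^2,\qquad\|u\|^2=\int Nr^n\left(|u'|^2+\frac{1+\gamma}{r^2}|u|^2\right)dl.\tag{18}$$
By (13), $\mathsf K$ and $\mathcal E(u)$ differ from their values at $\lambda=0$ by $O(\lambda)$ and $O(\lambda)\|u\|^2$, uniformly in $\ell$. It is therefore enough to prove (18) at $\lambda=0$.

There $\varphi$ decouples and is a minimally coupled scalar. For this component (18) is immediate when $\ell\ge1$. For $\ell=0$ it follows by applying the Cauchy–Schwarz inequality to
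$$(n-1)\int r^{n-2}|u|^2dr=-2\operatorname{Re}\int r^{n-1}f\,\bar u\,\partial_ru\,dr .$$

For the gravitational component we use a result of Takahashi and Soda, eqs. (6.10)–(6.19) of [6], which holds for any constant $h$. Let $T=r^{n-1}Z$, $H=\gamma+n(rf_r/2-f)$ and $P=TH/(r\sqrt{T_r})$, where the subscript $r$ denotes $\partial_r$. Our $\mu$ is $-\gamma T$ times their master variable, and obeys
$$\frac{\ddot\mu}{fP^2}=\Big(\frac{f\mu_r}{P^2}\Big)_r-\frac{2\gamma(rP)_r}{nr^2P^3}\,\mu,\qquad 2THc=\mu+\frac{nrf}\gamma\mu_r.\tag{19}$$
At $\lambda=0$, (14) gives $\mathsf K_{11}=n(n-1)\gamma(\gamma-n)/(4H^2)$, which has a positive lower bound independent of $\ell$. By (19), the corresponding potential energy is $n(n-1)(\gamma-n)/(4\gamma)$ times
$$\mathcal I=\int\frac{f|r\mu_r|^2+V_0|\mu|^2}{r^nH^2}\,dr,\qquad V_0=\gamma\Big[1-\frac{(n^2-1)x}H\Big]\ge\gamma-2(n^2-1)x.$$
We now add the derivative of $\ell f|\mu|^2/(r^{n-1}H^2)$ to the integrand, which is the S-deformation of Ishibashi and Kodama [10]. This gives
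$$\mathcal I=\int\frac{f|r\mu_r+\ell\mu|^2+V_1|\mu|^2}{r^nH^2}\,dr,\qquad V_1=\ell x\Big[\ell+\frac{(\ell-1)(n-1)(2\ell+n-1)}H\Big]\ge4x.$$
Adding $(n^2-1)/2$ times the second expression to the first yields
$$\frac{n^2+1}2\,\mathcal I\ \ge\ \int\frac{f|r\mu_r|^2+\gamma|\mu|^2}{r^nH^2}\,dr .$$
Since $H/\gamma$ is bounded and $\mu=\gamma r^{n-1}\Phi_1$, this proves (18) for $u$ of compact support.

Now let $\Phi=e^{i\omega t}u(l)$ come from a growing mode of any type. The Regge–Wheeler gauge is reached by local covariant operations, which preserve the boundary conditions. The master functions are smooth on the future horizon. For $\mu$ this holds because $N\partial_l$ is smooth there, and $b$ enters only through $2N^2b=\delta g(N\partial_l,N\partial_l)$.

Hence $u=O(l^\epsilon)$ and $u'=O(l^{\epsilon-1})$, with $\epsilon=-\operatorname{Im}\omega/N'(0)>0$. So (18) extends to $u$ by cutting off, and integration by parts produces no boundary terms. The master equation gives
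$$\omega^2\int\frac{r^n}N\,u^\dagger\mathsf Ku\,dl=\mathcal E(u),$$
and (6), (7) give identities of the same kind. If $u\ne0$ then $\omega^2>0$, contradicting $\operatorname{Im}\omega<0$. Thus $\Phi=0$ and the mode is pure gauge. This completes the proof of stability.

**Absorption of the dilaton.** The cross section of [1,2] was obtained by setting $\ell=0$ in the tensor equation. Tensor harmonics begin at $\ell=2$, so it does not describe a gravitational wave. The only s-wave of (2) is that of the dilaton. It is not minimally coupled, so neither the area law [11] nor the test field computation [12] applies to it.

We use the standard low frequency matching. Write a master equation in Schrödinger form, and let its regular static solution equal $1$ at the horizon and grow as $\mathcal C\,r^{\ell+n/2}$. At large $r$ this solution matches a multiple of $\sqrt r\,J_{\ell+(n-1)/2}(\omega r)$. The ratio of the horizon flux to the incoming flux is then, as $\omega\to0$,
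$$\mathcal P_\ell=\frac{4\pi\,(\omega/2)^{2\ell+n}}{\Gamma\!\left(\ell+\frac{n+1}2\right)^2\mathcal C^2}.\tag{20}$$
Each harmonic contributes $(2\pi/\omega)^n\mathcal P_\ell/\Omega_n$ to the cross section summed over polarizations, where $\Omega_n$ is the area of the unit sphere.

For $\ell=0$ the Schrödinger function is $(2r^n\sqrt{\mathsf{KG}})^{1/2}\varphi$. By (17), $\mathsf K=\mathsf G$ at the horizon, and both tend to $\frac12$ at infinity. Thus $\sigma_\phi=2\Omega_n\,m_t(\delta q)|_H$, evaluated on the regular static perturbation with $\chi=0$ and $\delta\phi_\infty=1$.

This perturbation lies in the family of backgrounds labelled by $(R_H,\phi_\infty)$. Along that family $\chi$ is constant in $l$ and equals $2N'\delta S|_H$, so $\chi=0$ means fixed Wald entropy. Writing $\partial$ for $\partial/\partial\phi_\infty$ at fixed entropy, and $A_H$ for the horizon area, we obtain
$$\sigma_\phi=A_H\Big[(\partial\phi_H)^2-16nY_t\,\partial h_H\,\partial\ln R_H-2n(n-1)Z_t\,(\partial\ln R_H)^2\Big]_H.\tag{21}$$
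This is exact in $\lambda$ for the action (2). Families of fixed Wald entropy were used in $d=4$ for black hole sensitivities [13] and for the dissipation of slow spherical modes [14]. A formula of similar structure gives the holographic bulk viscosity [15].

To first order, the dilaton equation integrates to $r^nf\phi_r=-n^2(n-1)h_\phi(1-r^{-n-1})$. Hence $\phi_H-\phi_\infty=n^2\mathcal H_s\,h_\phi(\phi_\infty)/R_H^2$, where
$$s=\frac{d-1}{d-3},\qquad\mathcal H_s=\int_0^1\frac{1-x^s}{1-x}\,dx .$$
The last two terms of (21) are $O(\lambda^2)$, and $h_{\phi\phi}(0)=\lambda/n$ in string theory. Therefore
$$\boxed{\ \sigma_\phi=A_H\left[1+2(d-2)\,\mathcal H_s\,\frac\lambda{R_H^2}+O(\lambda^2)\right].\ }\tag{22}$$

**Absorption of gravitational waves.** Low frequency graviton absorption in Einstein gravity was studied in [16]. With $\mathcal R^2$ corrections, greybody factors have been computed numerically [17], and analytically in the eikonal and highly damped limits [18]. Static perturbations of Lovelock black holes have been used to compute Love numbers [19]. Here we evaluate (20) to order $\lambda$.

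At this order we may replace $h$ by the constant $\lambda/2$. Indeed, $\tilde h$ does not contribute and $h_{\phi\phi}$ affects only the $\varphi\varphi$ entry of (13). The terms linear in $h_\phi$ are odd under $\phi\to-\phi$, so they only mix $\mu$ with $\varphi$. Such mixing changes the absorption probability of a graviton at order $\lambda^2$.

Put $\nu=1/(n-1)$, $\hat\lambda=\frac12(n-1)(n-2)\lambda$, $z=1/(1-f)$ and $\varpi=\hat\lambda z^{-s}$. The solution of [3] has $N^2=f$ and $1-f=x[1+\hat\lambda(1-x^s)]$. Hence
$$\begin{gathered}
r^{n-1}=z(1+\hat\lambda-\varpi),\qquad\nu r\partial_r=(1-s\varpi)z\partial_z,\\
Z=1+2\varpi,\qquad Z_t=Z_l=1-4\nu\varpi,\qquad Z_\Omega=1+\frac{12\nu\varpi}{n-2}.
\end{gathered}$$
All three static problems reduce to
$$\partial_z\left[\mathsf p\,(1+\varepsilon_1\varpi)\,\partial_zy\right]=\mathsf q\,(1+\varepsilon_2\varpi)\,y,\qquad\mathsf p=z^\beta(z-1),\qquad\mathsf q=kz^{\beta-1},\tag{23}$$
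where $\beta=1+\mathfrak b-\mathfrak a$, $k=(\mathfrak a-1)\mathfrak b$, and the constants are as follows.

| type | $\mathfrak a$ | $\mathfrak b$ | $\varepsilon_1$ | $\varepsilon_2$ |
|---|---|---|---|---|
| tensor | $1+\ell\nu$ | $1+\ell\nu$ | $-2(n+2)\nu$ | $2(n+4)\nu/(n-2)$ |
| vector | $1+(\ell+n)\nu$ | $(\ell-1)\nu$ | $4\nu$ | $4\nu$ |
| scalar | $1+\ell\nu$ | $1+\ell\nu$ | $2n\nu$ | $-2\nu$ |

The first two rows are (6) and (7) with $y=\Phi$. For the third, we start from the static form of eqs. (6.3), (6.6) and (6.14) of [6]:
$$\begin{gathered}
T_r(a+b)+rT_{rr}c=0,\qquad T\Big[a_r+\frac{f_r}{2f}(a-b)-\frac ar\Big]+T_r(rc_r-b)=0,\\
nrf_rT(rc_r-b)=2HTa+2(\gamma-n)rT_rc.
\end{gathered}$$
In terms of $\hat c=T_rc$ and $g=f(Ta/r+\hat c)$ they become
$$g_r=f_r\Big(1-\frac{TT_{rr}}{2T_r^2}\Big)\hat c,\qquad rf_rT\hat c_r=2T_r\Big[\Big(\frac\gamma{nf}-1\Big)g-(1-f)\hat c\Big].$$
To first order these read $\frac12n\nu\,\hat c=(1+2s\varpi)z^2\partial_zg$ and
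$$\partial_z\left[(1+2s\varpi)z^{s+1}\partial_zg\right]=\nu^2z^{s-1}\Big(\frac{\gamma z}{z-1}-n\Big)g .$$
The function $[z(1+\varpi)]^{-n\nu}$ solves this equation for $\gamma=0$. Writing $g=[z(1+\varpi)]^{-n\nu}\,\Pi$ and $y=(1+2\nu\varpi)\partial_z\Pi$ gives $z(z-1)(1+2n\nu\varpi)\partial_zy=\gamma\nu^2\Pi$. Its derivative is (23).

Normalize the regular solution by $y(1)=1$, and let $y\sim y_\infty z^{\mathfrak a-1}$ at infinity. The three Schrödinger functions are $(r^nZ_t)^{1/2}y$, $(r^nZ_t)^{-1/2}y$ and $\mu/P$. By (19), $\mu/P$ equals $2r\hat c/\sqrt{T_r}$ at the horizon, and $\ell/(\ell+n)$ times that expression at infinity. Also
$$\tfrac12n\nu\,\hat c\,\big|_H=1+n\nu\hat\lambda,\qquad\tfrac12n\nu\,\hat c\sim\frac{\ell-1}{\ell+n-1}\,y_\infty z^{1+(\ell-1)\nu}.$$
Using $z\sim(1-\hat\lambda)r^{n-1}$, we find in all three cases
$$\mathcal C=\rho\,y_\infty\left[1-\hat\lambda\left((\ell+n)\nu+\tfrac12\varepsilon_1\right)\right],\qquad\rho_T=\rho_V=1,\qquad\rho_S=\frac{\ell(\ell-1)}{(\ell+n)(\ell+n-1)}.\tag{24}$$

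At $\lambda=0$ the regular and decaying solutions of (23) are
$$y_0={}_2F_1(1-\mathfrak a,\mathfrak b;1;1-z),\qquad\tilde y=z^{-\mathfrak b}\,{}_2F_1(\mathfrak a,\mathfrak b;\mathfrak a+\mathfrak b;1/z).$$
Their Wronskian is $W=\mathsf p(\tilde y\partial_zy_0-y_0\partial_z\tilde y)=\Gamma(\mathfrak a+\mathfrak b)/[\Gamma(\mathfrak a)\Gamma(\mathfrak b)]$, and $y_\infty=W/(\mathfrak a+\mathfrak b-1)$. Define
$$I(\tau)=\frac1W\int_1^\infty z^{\beta-1-\tau}y_0\tilde y\,dz=\sum_{j=0}^\infty\frac{\Gamma(\mathfrak a+j)\,\Gamma(\mathfrak b+j)\,\Gamma(\tau+j)\,\Gamma(\tau+\mathfrak a+\mathfrak b-1+j)}{j!\;\Gamma(\mathfrak a+\mathfrak b+j)\,\Gamma(\tau+\mathfrak a+j)\,\Gamma(\tau+\mathfrak b+j)}.$$
The series has positive terms of order $j^{-2}$. It follows from expanding $\tilde y$ and using
$$\int_1^\infty z^{-t}y_0\,dz=\frac{\Gamma(t-\mathfrak a)\,\Gamma(t+\mathfrak b-1)}{\Gamma(t)\,\Gamma(t+\mathfrak b-\mathfrak a)}.$$

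Multiplying the first order part of (23) by $\tilde y$ and integrating gives
$$W\,\delta\ln y_\infty=\int_1^\infty\varpi\,(\varepsilon_1\mathsf p\,\partial_zy_0\,\partial_z\tilde y+\varepsilon_2\,\mathsf q\,y_0\tilde y)\,dz.$$
We substitute $\mathsf p\,\partial_zy_0\,\partial_z\tilde y=\frac12\partial_z[\mathsf p\,\partial_z(y_0\tilde y)]-\mathsf qy_0\tilde y$ and integrate by parts twice. The horizon contributes $\frac12\hat\lambda\varepsilon_1W$, which cancels the $\varepsilon_1$ term in (24). The result is
$$\boxed{\begin{aligned}
\mathcal P_\ell&=4\pi\Big(\frac{\omega R_H}2\Big)^{2\ell+n}\left[\frac{\Gamma(\mathfrak a)\,\Gamma(\mathfrak b)}{\rho\,\Gamma(1+2\ell\nu)\,\Gamma(\ell+\frac{n+1}2)}\right]^2\Big(1+\Delta\frac{\hat\lambda}{R_H^2}\Big),\\
\Delta&=2(\ell+n)\nu-2k(\varepsilon_2-\varepsilon_1)I(s)-\varepsilon_1s\big[(s-\beta)I(s)-(s+1-\beta)I(s+1)\big].
\end{aligned}}\tag{25}$$

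For the vector type, $\varepsilon_1=\varepsilon_2$ and $\beta=-s$. The last bracket is then proportional to
$$\int_1^\infty y_0\tilde y\,\partial_z(\mathsf{pq})\,dz=\Big[\mathsf{pq}\,y_0\tilde y-\mathsf p^2\,\partial_zy_0\,\partial_z\tilde y\Big]_1^\infty=0.$$
So the vector correction factor is simply $1+(d-4)(\ell+d-2)\lambda/R_H^2$.

The total cross section is dominated by $\ell=2$. Counting harmonics and averaging over the $(n+2)(n-1)/2$ polarizations gives
$$\sigma_{\rm grav}=\frac{2(n+3)(2\pi/\omega)^n}{(n+2)(n-1)\Omega_n}\left[\frac n2\,\mathcal P_2^S+\frac{n^2-1}3\,\mathcal P_2^V+\frac{(n+1)(n^2-4)}{12}\,\mathcal P_2^T\right].\tag{26}$$
In $d=5$ the series are elementary. For $\mathfrak a=\mathfrak b=s=2$,
$$I(2)=\sum_{i\ge2}\frac{(i-1)(i+2)}{i^2(i+1)^2}=7-\frac{2\pi^2}3,\qquad I(3)=\sum_{i\ge3}\frac{i^2-4}{i^2(i^2-1)}=\frac{2\pi^2}3-\frac{25}4 .$$
Hence $\Delta_S=4\pi^2/3$, $\Delta_V=5$ and $\Delta_T=12\pi^2-136$, and
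$$\sigma_{\rm grav}^{\,d=5}=\frac{A_H(\omega R_H)^4}{9216}\left[728+45\pi^2+(1281\pi^2-1088)\frac\lambda{R_H^2}\right].$$

In summary, for $R_H\gg\sqrt\lambda$ the string corrected black hole is mode stable under every perturbation of the metric and the dilaton. The proof gives a threshold $\lambda_d$ that is uniform in $\ell$, but not its numerical value. At zero frequency only the dilaton is absorbed, and its cross section (22) exceeds the horizon area. The gravitational cross section (26) vanishes as $\omega^4$. In five dimensions, at fixed $R_H$, the $\alpha'$ correction lowers its tensor part and raises the total.
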